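\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\mo{\mathcal{O}}
\def\bm{\mathbf{m}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Conjecture $\mo$ for Schubert varieties]
{On Conjecture $\mo$ for smooth Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Conjecture $\mo$ of Galkin, Golyshev and Iritani is false for
smooth Fano Schubert varieties, and also for Fano quiver flag varieties. There
are counterexamples in every Picard number at least four. In Picard number at
least $26$ there are examples on which quantum multiplication by $c_1$ does not
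even have a simple rightmost eigenvalue. The proofs use the mirror description
of toric quantum cohomology and a comparison of critical values with the
conifold value.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Fix a complex Fano manifold $X$, and write $H^\star(X)$ for its small quantum
cohomology with every quantum parameter set equal to $1$. Quantum
multiplication by the first Chern class is a linear operator $[c_1(X)]$ on this
finite dimensional algebra. Denote its spectral radius by $\delta_0$, and the
Fano index of $X$ by $r$. Conjecture $\mo$ of Galkin, Golyshev and Iritani
\cite{GGI} makes three predictions.
\begin{enumerate}
\item The number $\delta_0$ belongs to the spectrum of $[c_1(X)]$.
\item It is a simple root of the characteristic polynomial.
\item Every eigenvalue of modulus $\delta_0$ is $\delta_0$ times an $r$-th root
of unity.
\end{enumerate}

These properties govern the quantum connection near its irregular singular
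point. They single out a line of flat sections of smallest growth along the
positive real axis, and Gamma conjecture I identifies this line with the one
determined by the Gamma class of $X$. The line can be defined under a weaker
hypothesis, namely that $[c_1(X)]$ has a \emph{simple rightmost eigenvalue}: a
simple eigenvalue whose real part exceeds that of every other eigenvalue. We
refer to \cite{GGI,GHIKLS} for this background.

\smallskip

Conjecture $\mo$ holds for every flag variety $G/P$. This was proved by Cheong
and Li \cite{CL}, who showed that the matrix of $[c_1(X)]$ in the Schubert basis
is nonnegative and irreducible, and applied the Perron--Frobenius theorem. It
also holds for some smooth Schubert varieties which are not homogeneous. Li,
Mihalcea and Shifler \cite{LMS} proved it for odd symplectic Grassmannians, and
Yang \cite{Y} for the blow-up of a projective space along a linear subspace.
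For del Pezzo surfaces it was proved in \cite{HKLY}, with an extension of the
Perron--Frobenius theorem that allows some negative entries.

For arbitrary Fano manifolds the conjecture is false. Galkin, Hu, Iritani, Ke,
Li and Su \cite{GHIKLS} found that it fails for the bundles
$\P_{\P^N}(\mo\oplus\mo(N))$ with $N$ large and odd. These contain a divisor
with the very negative normal bundle $\mo(-N)$.

\smallskip

One may therefore ask whether the conjecture survives in the two standard
classes that enlarge the flag varieties of type $A$: smooth Fano Schubert
varieties, and the Fano quiver flag varieties of Craw \cite{Cr}. We have found
neither a proof nor a counterexample for either class in the literature. Here
we answer both questions in the negative, with one family of examples.

To positive integers $\bm=(m_1,\dots,m_n)$ we attach a Fano manifold $X(\bm)$
of Picard number $n$. It is at once a Schubert variety of type $A$, a quiver
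flag variety, and the blow-up of a projective space along a flag of $n-1$ linear
subspaces. The case $n=2$ is the one treated in \cite{Y}. We prove that
Conjecture $\mo$ fails for infinitely many $X(\bm)$ for each $n\geq4$
(Theorem \ref{thm-O}). An explicit counterexample is $X(200,2,1,200)$, the
successive blow-up of $\P^{403}$ along
$\P^{199}\subset\P^{200}\subset\P^{202}$. For each $n\geq26$ we also find
$X(\bm)$ with no simple rightmost eigenvalue (Theorem \ref{thm-rightmost}).

The scheme of proof is as follows. Since $X(\bm)$ is toric, the eigenvalues are
the critical values of a Laurent polynomial. One of these is the value $T$ at
the unique positive critical point. As in \cite{GHIKLS}, we look for another
critical point whose value beats $T$. The critical points solve a second order
recurrence for numbers $x_1,\dots,x_n$, with one condition at each end. When
$m_1$ and $m_n$ are large, the end conditions hold $|x_1|$ and $|x_n|$ close to
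$1$. At the positive critical point the $x_i$ increase, so all of them are
squeezed towards $1$, and $T$ is close to $\dim X+1$. We construct other
solutions that leave the unit circle and return to it. Such an excursion
contributes a definite amount to the critical value. Finally, we choose the
parities of the $m_i$ so that a real critical point cannot have a value greater
than $T$. Complex conjugation then shows that no eigenvalue greater than $T$ is
simple.

We do not decide the case $n=3$, nor the case of Schubert varieties in complete
flag varieties. Our examples say nothing against the modified Gamma conjecture
of \cite{GHIKLS}, in which $\delta_0$ is replaced by a conifold value.

\section{Quantum cohomology of $X(\bm)$}

\subsection{Notations}
Let $n\geq2$, and let $\bm=(m_1,\dots,m_n)$ be positive integers. Put
\[
d=m_1+\dots+m_n,\qquad b_0=1,\qquad b_i=1+m_1+\dots+m_i .
\]
Let $E_1\subset E_2\subset\dots\subset E_{d+1}=\C^{d+1}$ be the standard flag,
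and let $B$ be its stabilizer in $GL_{d+1}(\C)$.

\begin{definition}
We denote by $X(\bm)$ the variety of chains $V_1\subset\dots\subset V_n$ in
which each $V_i$ is a hyperplane of $E_{b_i}$.
\end{definition}

Set $V_0=0$. Given $V_{i-1}$, the choice of $V_i$ is that of a hyperplane in
the space $E_{b_i}/V_{i-1}$, which has dimension $m_i+1$. Hence $X(\bm)$ is a
tower of projective bundles with fibres $\P^{m_1},\dots,\P^{m_n}$. In
particular it is smooth, projective and irreducible of dimension $d$.

It is also a closed $B$-stable subvariety of the flag variety
\[
F(\bm)=Fl(b_1-1,\dots,b_n-1;\C^{d+1}).
\]
As $B$ has finitely many orbits on $F(\bm)$, it follows that $X(\bm)$ is a
Schubert variety.

\subsection{Divisors}\label{sec-div}
Write $V_i$ as the kernel of a nonzero linear form $\lambda_i$ on $E_{b_i}$, and
let $\lambda_0$ be the coordinate on $E_1$. The inclusion $V_{i-1}\subset V_i$
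means that $\lambda_i$ restricts to a multiple of $\lambda_{i-1}$. So in
coordinates
\[
\lambda_i=(c_i\lambda_{i-1},\,a_i),\qquad
(c_i,a_i)\in(\C\times\C^{m_i})\setminus\{0\}.
\]
Rescaling each $\lambda_i$ by $\tau_i\in\C^*$, with $\tau_0=1$, multiplies $a_i$
by $\tau_i$ and $c_i$ by $\tau_i\tau_{i-1}^{-1}$. Thus $X(\bm)$ is the toric
variety
\begin{equation}\label{eq-quot}
X(\bm)=\prod_{i=1}^n\big(\C^{m_i+1}\setminus\{0\}\big)\Big/(\C^*)^n .
\end{equation}

Let $h_i$ be the first Chern class of the line bundle $E_{b_i}/V_i$, and put
$h_0=0$. The classes $h_1,\dots,h_n$ form a basis of $H^2(X(\bm),\Z)$. For each
$i$ there are $m_i$ toric divisors of class $h_i$, cut out by the entries of
$a_i$, and one of class $h_i-h_{i-1}$, cut out by $c_i$. Their sum is
\begin{equation}\label{eq-c1}
c_1(X(\bm))=m_1h_1+\dots+m_{n-1}h_{n-1}+(m_n+1)h_n .
\end{equation}
The $h_i$ are the pull-backs of the hyperplane classes under the closed
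embedding $X(\bm)\subset\prod_i\P(E_{b_i}^*)$. Therefore $X(\bm)$ is Fano, of
index $\gcd(m_1,\dots,m_{n-1},m_n+1)$.

\begin{remark}\label{rem-models}
\begin{enumerate}
\item Take the quiver with vertices $0,1,\dots,n$ having, for each $i\geq1$,
$m_i$ arrows from $0$ to $i$ and one further arrow from $i-1$ to $i$. Then
(\ref{eq-quot}) is its quiver flag variety \cite{Cr} for the dimension vector
$(1,\dots,1)$.
\item The variety $X(\bm)$ is the closure of the graph of the linear projections
from $\P^d=\P(E_{b_n}^*)$ to the spaces $\P(E_{b_i}^*)$, $i<n$. It is the
successive blow-up of $\P^d$ along nested linear subspaces of codimensions
$b_{n-1}>\dots>b_1$.
\end{enumerate}
\end{remark}

\subsection{Quantum cohomology}
Let $X$ be a toric Fano manifold with toric divisors $D_a$, $a\in A$. Consider
the torus
\[
\mathcal T=\Big\{w\in(\C^*)^A:\ \prod_a w_a^{D_a\cdot\beta}=1
\ \text{ for all }\beta\in H_2(X,\Z)\Big\}
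\]
and the function $W=\sum_aw_a$ on it. We use the following theorem of Batyrev
and Givental.

\begin{proposition}[\cite{Ba,Gi}; see also \cite{OT}]\label{prop-mirror}
The algebra $H^\star(X)$ is isomorphic to the ring of functions on the critical
scheme of $W$, by a map which sends $D_a$ to $w_a$, and hence $c_1(X)$ to $W$.
\end{proposition}

The eigenvalues of $[c_1(X)]$ are thus the critical values of $W$. Distinct
critical points give distinct direct factors of $H^\star(X)$. So a value taken
at two critical points is an eigenvalue of multiplicity at least two.

For $X(\bm)$, denote the coordinates belonging to the divisors of class $h_i$
by $w_{i,1},\dots,w_{i,m_i}$, and the one belonging to $\{c_i=0\}$ by $t_i$.
Letting $\beta$ run over the basis dual to $h_1,\dots,h_n$, we find that
$\mathcal T$ is defined by
\begin{equation}\label{eq-torus}
t_i\,w_{i,1}\cdots w_{i,m_i}=t_{i+1}\quad(1\leq i\leq n),\qquad t_{n+1}:=1 .
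\end{equation}

\begin{lemma}\label{lem-crit}
The critical points of $W$ for $X(\bm)$ correspond bijectively to the tuples
$x=(x_1,\dots,x_n)$ of nonzero complex numbers such that, with
\[
x_0=0,\qquad z_i=x_i-x_{i-1}\ \ (1\leq i\leq n),\qquad z_{n+1}=1,
\]
we have
\begin{equation}\label{eq-crit}
x_i^{m_i}z_i=z_{i+1}\qquad(1\leq i\leq n).
\end{equation}
The critical value at $x$ is
\[
u(x)=\sum_{i=1}^n m_ix_i+\sum_{i=1}^nz_i=\sum_{i=1}^nm_ix_i+x_n .
\]
\end{lemma}

\begin{proof}
In logarithmic coordinates the differential of $W$ is the vector $(w_a)$. The
tangent space of $\mathcal T$ is the annihilator of the vectors
$(D_a\cdot\beta)_a$. So $w\in\mathcal T$ is critical if and only if there is
$\xi\in H_2(X,\C)$ with $w_a=D_a\cdot\xi$ for all $a$. Put $x_i=h_i\cdot\xi$. By
\S\ref{sec-div} the condition reads $w_{i,p}=x_i$ and $t_i=z_i$, and
(\ref{eq-torus}) becomes (\ref{eq-crit}). Note that (\ref{eq-crit}) forces all
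$z_i$ to be nonzero.
\end{proof}

From now on a \emph{critical point} means such a tuple $x$. We call it
\emph{real} if all $x_i$ are real, and \emph{positive} if all $x_i$ and $z_i$
are positive. The complex conjugate of a critical point is a critical point,
with the conjugate value.

\section{Critical values}

\subsection{The conifold value}
On the positive real part of $\mathcal T$, the function $W$ is proper and
strictly convex in logarithmic coordinates. It therefore has exactly one
critical point there, which is its minimum \cite{Ga}. This is the
\emph{conifold point} $x^+$, the only positive critical point. We write
$T=u(x^+)$.

\begin{lemma}\label{lem-T}
Let $0<\mu\leq\min(m_1,m_n)$. For every $\sigma>0$,
\[
d+1\leq T\leq d+1+2\mu\Big(\cosh\frac{\sigma}{\mu}-1\Big)+(n-1)e^{-\sigma}.
\]
In particular, for fixed $n$ we have $T=d+1+O(\mu^{-1}\log^2\mu)$ as
$\mu\to\infty$.
\end{lemma}

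\begin{proof}
By (\ref{eq-torus}), the $d+1$ coordinates $t_1$ and $w_{i,p}$ have product $1$.
The lower bound follows from the inequality of arithmetic and geometric means.

For the upper bound, evaluate $W$ at the point with
\[
t_1=1,\quad t_2=\dots=t_n=e^{-\sigma},\quad
w_{1,p}=e^{-\sigma/m_1},\quad w_{n,p}=e^{\sigma/m_n},
\]
and all other coordinates equal to $1$. It satisfies (\ref{eq-torus}), so
\[
T\leq d+1+m_1(e^{-\sigma/m_1}-1)+m_n(e^{\sigma/m_n}-1)+(n-1)e^{-\sigma}.
\]
For real $c$ the function $m\mapsto m(e^{c/m}-1)$ is nonincreasing on
$(0,\infty)$, because $(e^s-1)/s$ increases with $s$. We may thus replace $m_1$
and $m_n$ by $\mu$. For the last assertion take $\sigma=\log\mu$.
\end{proof}

\subsection{Comparison with other critical values}
Taking absolute values in (\ref{eq-crit}) gives
$m_i\log|x_i|=\log|z_{i+1}|-\log|z_i|$. Multiply by a real number $y_i$, put
$y_0=0$, and sum by parts. We obtain, for every critical point $x$ and all real
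$y_1,\dots,y_n$,
\begin{equation}\label{eq-parts}
\sum_{i=1}^nm_iy_i\log|x_i|+\sum_{i=1}^n(y_i-y_{i-1})\log|z_i|=0 .
\end{equation}
We shall often use the elementary inequality
\begin{equation}\label{eq-elem}
y\,\big(1-\log(y/a)\big)\leq a\qquad(y,a>0).
\end{equation}

For $y\in\C^*$ define
\[
\varphi(y)=\Re y-1-\log|y| .
\]
This function is nonnegative on $(0,\infty)$ and increasing on $[1,\infty)$.
Near $1$ it satisfies
\begin{equation}\label{eq-taylor}
\varphi(1+\delta)=\tfrac12\Re(\delta^2)+O(|\delta|^3).
\end{equation}

\begin{lemma}\label{lem-excess}
Let $x$ be a critical point, let $\omega=\pm1$, and put $y_i=\omega x_i$. Then
\[
\Re\big(\omega\,u(x)\big)=d+1+\sum_{i=1}^nm_i\varphi(y_i)
+\Re(y_n-1)-\log|y_1| .
\]
\end{lemma}

\begin{proof}
The case of (\ref{eq-parts}) in which all the multipliers equal $1$ gives
$\sum_im_i\log|x_i|=-\log|x_1|$. Hence
$\sum_im_i\varphi(y_i)=\sum_im_i\Re y_i-d+\log|y_1|$. Now substitute this in
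$\omega u(x)=\sum_im_iy_i+y_n$.
\end{proof}

The next proposition is an analogue of the comparison of an eigenvector with its
absolute value in Perron--Frobenius theory. The proofs of the theorems do not
depend on it, but it shows where a counterexample has to be sought.

\begin{proposition}\label{prop-monotone}
If a critical point satisfies $|x_1|\leq\dots\leq|x_n|$, then $|u(x)|\leq T$.
\end{proposition}

\begin{proof}
Put $r_i=|x_i|$ and $\rho_i=r_i-r_{i-1}$, so that $0\leq\rho_i\leq|z_i|$. Then
$|u(x)|\leq\sum m_ir_i+\sum\rho_i$. Apply (\ref{eq-parts}) with $y_i=r_i$ both to
$x$ and to $x^+$, and subtract. This gives
\[
|u(x)|\leq\sum_im_ir_i\Big(1-\log\frac{r_i}{x_i^+}\Big)
+\sum_i\rho_i\Big(1-\log\frac{|z_i|}{z_i^+}\Big).
\]
By (\ref{eq-elem}) and $\rho_i\leq|z_i|$, the right side is at most
$\sum m_ix_i^++\sum z_i^+=T$.
\end{proof}

\subsection{Real critical points}

\begin{lemma}\label{lem-real}
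\begin{enumerate}
\item If all $m_i$ are even, then $x^+$ is the only real critical point.
\item If exactly one $m_j$ is odd and $m_1\geq n$, then every real critical
point $x\neq x^+$ has $u(x)<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be real. We read off the signs of the $z_i$ from
$z_i=z_{i+1}/x_i^{m_i}$, starting with $z_{n+1}=1$. In case (1) all $z_i$ are
positive. Then so are all $x_i=z_1+\dots+z_i$, and $x=x^+$.

In case (2), $z_i>0$ for $i>j$, while $z_1,\dots,z_j$ have the sign of $x_j$. If
$x_j>0$, then again $x=x^+$. Suppose that $x_j<0$. Then $x_1,\dots,x_j$ are
negative and $x_j<x_{j+1}<\dots<x_n$. If $x_n<0$, then $u(x)<0$ and we are done.

Otherwise let $l>j$ be the first index with $x_l>0$. Note that $z_l>x_l$. Drop
the negative terms from $u(x)$, and subtract (\ref{eq-parts}) with
$y_i=\max(x_i,0)$. We get
\begin{align*}
u(x)&\leq\sum_{i\geq l}m_ix_i+x_l+\sum_{i>l}z_i\\
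&=\sum_{i\geq l}m_ix_i(1-\log x_i)+x_l(1-\log z_l)+\sum_{i>l}z_i(1-\log z_i).
\end{align*}
By (\ref{eq-elem}) with $a=1$, this is at most $\sum_{i\geq l}m_i+n-l+1$. Since
$l\geq2$, we conclude that $u(x)\leq d-m_1+n-1<d+1\leq T$.
\end{proof}

\begin{corollary}\label{cor-criterion}
\begin{enumerate}
\item Suppose that exactly one $m_j$ is odd, that $m_1\geq n$, and that some
critical point has $|u(x)|>T$. Then $\delta_0$ is not a simple eigenvalue of
$[c_1(X(\bm))]$.
\item Suppose that all $m_i$ are even, and that some critical point has
$\Re u(x)>T$. Then $[c_1(X(\bm))]$ has no simple rightmost eigenvalue.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1) we have $\delta_0>T$. If $\delta_0$ is an eigenvalue, it is the
value at some critical point, which is not real by Lemma \ref{lem-real}. The
conjugate point is a different critical point with the same value, so
$\delta_0$ is not simple.

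In case (2), an eigenvalue of maximal real part is different from $T$. By Lemma
\ref{lem-real} it is the value at a nonreal critical point. The value at the
conjugate point is either another eigenvalue with the same real part, or the
same eigenvalue, which is then not simple.
\end{proof}

\section{Main result}

We first construct critical points all of whose coordinates are negative, and
whose moduli rise and then fall. Assume that
\begin{equation}\label{eq-hyp}
\frac{n+1}{2}<j<n,\qquad m_j\text{ is odd},\qquad
m_i\text{ is even for all }i\neq j .
\end{equation}
Such an index $j$ exists exactly when $n\geq4$. Put $\epsilon_i=1$ for
$i\leq j$ and $\epsilon_i=-1$ for $i>j$. For real numbers $a$ and $t$, define
\begin{equation}\label{eq-shoot}
\begin{gathered}
y_1=a,\qquad s_2=t,\qquad y_i=y_{i-1}+\epsilon_is_i\quad(2\leq i\leq n),\\
s_{i+1}=y_i^{m_i}s_i\quad(2\leq i\leq n-1).
\end{gathered}
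\end{equation}
The $y_i$ and $s_i$ are polynomials in $a$ and $t$. They do not depend on $m_1$
or $m_n$.

\begin{lemma}\label{lem-shoot}
Suppose that $0<t<1$ and $a=t^{1/(m_1+1)}$, that all $y_i$ are positive, and that
$y_n^{m_n}s_n=1$. Then $x=(-y_1,\dots,-y_n)$ is a critical point, and
\[
-u(x)\geq d+1+\sum_{i=2}^{n-1}m_i\varphi(y_i)+(y_n-1).
\]
\end{lemma}

\begin{proof}
We have $z_1=-a$ and $z_i=-\epsilon_is_i$ for $2\leq i\leq n$. As $m_1$ is even,
the first equation in (\ref{eq-crit}) is $a^{m_1+1}=t$. For $2\leq i\leq n-1$
the $i$-th equation holds because $\epsilon_{i+1}=(-1)^{m_i}\epsilon_i$. As $m_n$
is even and $\epsilon_n=-1$, the last equation is $y_n^{m_n}s_n=1$. The
inequality follows from Lemma \ref{lem-excess} with $\omega=-1$, since
$\varphi(y_1)$, $\varphi(y_n)$ and $-\log y_1$ are nonnegative.
\end{proof}

\begin{proposition}\label{prop-negative}
Fix $n$, $j$ and $m_2,\dots,m_{n-1}$ as in (\ref{eq-hyp}). For all sufficiently
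large even $m_1$ and $m_n$, there is a real critical point with $u(x)<-T$.
\end{proposition}

\begin{proof}
We begin with $a=1$. As $t\to0$, each $s_i$ equals $t+O(t^2)$. There are $j-1$
upward steps and $n-j$ downward steps, so
\[
y_n(1,t)=1+(2j-n-1)t+O(t^2).
\]
The coefficient of $t$ is positive by (\ref{eq-hyp}). Hence we can fix
$t_0\in(0,1)$ with $y_n(1,t_0)>1$.

For any $t>0$ we have $1=y_1<\dots<y_j$ and $s_j\geq t$. Therefore
$s_{j+1}\geq y_jt$. The exponents $m_i$ with $i>j$ are even, so all later $s_i$
are nonnegative. It follows that
\[
y_j(1-t)\geq y_{j+1}\geq\dots\geq y_n .
\]
In particular $y_n(1,1)\leq0$. Let $t_1\in(t_0,1)$ be the least $t>t_0$ with
$y_n(1,t)=1/2$. For $t\in[t_0,t_1]$ all $y_i(1,t)$ are at least $1/2$, and so all
$s_i(1,t)$ are positive.

By compactness, there are $\eta\in(0,1)$ and $C>1$, independent of $m_1$ and
$m_n$, such that for $|a-1|\leq\eta$ and $t\in[t_0,t_1]$ we have
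\begin{gather*}
y_i(a,t)>0\ \ (1\leq i\leq n),\qquad y_2(a,t)\geq1+\eta,\qquad
C^{-1}\leq s_n(a,t)\leq C,\\
y_n(a,t_0)\geq1+\eta,\qquad y_n(a,t_1)\leq1-\eta .
\end{gather*}

Now put $a=t^{1/(m_1+1)}$. If $m_1$ is large, then $|a-1|\leq\eta$ on all of
$[t_0,t_1]$. The continuous function $t\mapsto y_n^{m_n}s_n$ is at least
$(1+\eta)^{m_n}/C$ at $t_0$, and at most $(1-\eta)^{m_n}C$ at $t_1$. If $m_n$ is
large, it therefore takes the value $1$ somewhere in between. At that point
$y_n\geq C^{-1/m_n}$, and Lemma \ref{lem-shoot} gives a critical point with
\[
-u(x)-(d+1)\geq\varphi(1+\eta)+C^{-1/m_n}-1 .
\]
As $m_1,m_n\to\infty$, the right side tends to $\varphi(1+\eta)>0$. On the other
hand, $T-(d+1)$ tends to $0$ by Lemma \ref{lem-T}.
\end{proof}

In the simplest case the bound on $m_1$ and $m_n$ can be made explicit.

\begin{proposition}\label{prop-explicit}
Let $\bm=(m_1,2,1,m_4)$, where $m_1$ and $m_4$ are even and at least $200$. Then
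$T<d+1.136$, and there is a real critical point with $-u(x)>d+1.157$.
\end{proposition}

\begin{proof}
Lemma \ref{lem-T} with $\mu=200$ and $\sigma=4$ gives
\[
T-(d+1)\leq400(\cosh0.02-1)+3e^{-4}<0.081+0.055=0.136 .
\]

Let $0.23\leq t\leq0.28$ and $a=t^{1/(m_1+1)}$. Since $0.99^{201}<0.14$, we have
$0.99<a<1$. Here $j=3$, and (\ref{eq-shoot}) reads
\[
y_2=a+t,\quad s_3=y_2^2t,\quad y_3=y_2+s_3,\quad s_4=y_3s_3,\quad
y_4=y_3(1-s_3).
\]
On the whole interval,
\[
1.22<y_2<1.28,\qquad 0.342<s_3<0.459,\qquad 1.562<y_3<1.739 .
\]
Consequently $1/2<s_4<0.8$ and $y_4>0$.

At $t=0.23$ we have $y_2<1.23$, so $s_3<0.348$ and $y_4>1.562\cdot0.652>1.01$.
Then $y_4^{m_4}>3$, and $y_4^{m_4}s_4>1$. At $t=0.28$ we have $y_2>1.27$, so
$s_3>0.451$ and $y_4<1.739\cdot0.549<1$. Then $y_4^{m_4}s_4<1$.

Hence $y_4^{m_4}s_4=1$ for some $t$ in the interval, and there $y_4>1$ because
$s_4<1$. Lemma \ref{lem-shoot} yields a critical point with
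\[
-u(x)-(d+1)>2\varphi(1.22)+\varphi(1.56)>0.042+0.115=0.157 .\qedhere
\]
\end{proof}

The eigenvalues found so far are negative. To obtain one lying to the right of
$T$, we make the sequence $x_i$ turn around near $+1$. The reversal of direction
now has to come from a complex value of $x_2$. It costs a term $\pi^2$, which a
sufficiently slow return outweighs.

\begin{proposition}\label{prop-complex}
Fix $k\geq2$ and put $n=k+2$. For a positive integer $N$ let
\[
\bm=(N^2,\,N,\,\underbrace{2,\dots,2}_{k-1},\,N^2).
\]
For all large $N$ there is a critical point $x$ with
\[
\Re u(x)=T+\frac{\log^2k-\pi^2}{2N}+o\Big(\frac1N\Big).
\]
\end{proposition}

\begin{proof}
Let $D$ be the closed disc of radius $1$ about $\zeta_0=-\log k+\pi\mathbf i$.
It lies in the upper half plane, where we use the principal logarithm. For
$\zeta\in D$ define
\[
z_2=\frac{\zeta}{N},\qquad
x_1=z_1=\exp\Big(\frac{\log z_2}{N^2+1}\Big),\qquad x_2=x_1+z_2,
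\]
and then, for $2\leq i\leq n-1$,
\[
z_{i+1}=x_i^{m_i}z_i,\qquad x_{i+1}=x_i+z_{i+1}.
\]
These are holomorphic functions of $\zeta$ near $D$. They satisfy every equation
in (\ref{eq-crit}) except possibly the last.

Put $\varepsilon=N^{-1}\log N$. All estimates below are uniform on $D$, with
constants depending only on $k$. First,
\[
x_1=1+O(\varepsilon/N),\qquad x_2=1+\zeta/N+O(\varepsilon/N),
\]
and so $x_2^N=e^\zeta(1+O(\varepsilon))$. Since $m_i=2$ for $3\leq i\leq n-1$,
induction on $i$ gives
\[
z_i=\frac{\zeta e^\zeta}{N}\big(1+O(\varepsilon)\big),\qquad x_i=1+O(1/N)
\qquad(3\leq i\leq n).
\]
In particular, all $x_i$ and $z_i$ are nonzero for large $N$. Adding the $k$
steps $z_3,\dots,z_n$ to $x_2$, we find
\[
x_n=1+\frac{\zeta(1+ke^\zeta)}{N}+O(\varepsilon/N).
\]

The estimate for $z_n$ shows that it has a holomorphic logarithm $\ell$ near $D$
with $\ell=O(\log N)$. Therefore
\[
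N\big(x_n-e^{-\ell/N^2}\big)=\zeta(1+ke^\zeta)+O(\varepsilon).
\]
The function $\zeta(1+ke^\zeta)$ vanishes at $\zeta_0$ and nowhere else on $D$.
By Rouch\'e's theorem, for large $N$ the left side has a zero $\zeta_N$, and
$\zeta_N\to\zeta_0$. At this zero $x_n^{N^2}z_n=1$, which is the last equation
in (\ref{eq-crit}). We thus have a critical point, and it satisfies
$x_n=1+O(\varepsilon/N)$.

Apply Lemma \ref{lem-excess} with $\omega=1$, together with (\ref{eq-taylor}).
The terms $m_1\varphi(x_1)$ and $m_n\varphi(x_n)$ are $O(\varepsilon^2)$. The
terms with $3\leq i\leq n-1$ are $O(N^{-2})$, and
$\Re(x_n-1)-\log|x_1|=O(\varepsilon/N)$. All of these are $o(1/N)$. The
remaining term is
\[
N\varphi(x_2)=\frac{\Re(\zeta_0^2)}{2N}+o\Big(\frac1N\Big)
=\frac{\log^2k-\pi^2}{2N}+o\Big(\frac1N\Big).
\]
Finally, Lemma \ref{lem-T} with $\mu=N^2$ gives $T=d+1+O(\varepsilon^2)$.
\end{proof}

\begin{theorem}\label{thm-O}
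Let $n\geq4$, and fix $j$ and $m_2,\dots,m_{n-1}$ as in (\ref{eq-hyp}). For all
sufficiently large even $m_1$ and $m_n$, the spectral radius of $[c_1(X(\bm))]$
is not a simple eigenvalue. For $\bm=(m_1,2,1,m_4)$ this holds for all even
$m_1,m_4\geq200$.

Consequently Conjecture $\mo$ is false for smooth Fano Schubert varieties and for
Fano quiver flag varieties. It fails in each Picard number $n\geq4$, and with
any prescribed odd Fano index.
\end{theorem}

\begin{proof}
Propositions \ref{prop-negative} and \ref{prop-explicit} provide a critical
point with $|u(x)|>T$, and Corollary \ref{cor-criterion}(1) applies. So
conditions (1) and (2) of Conjecture $\mo$ cannot both hold. By \S2, $X(\bm)$ is
a smooth Fano Schubert variety and a quiver flag variety.

Given an odd number $r$, take $j=n-1$, $m_j=r$, and $m_i=2r$ for $1<i<j$. Choose
large $m_1\equiv0$ and $m_n\equiv r-1$ modulo $2r$. Both are even, and the index
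is $r$ by (\ref{eq-c1}).
\end{proof}

\begin{theorem}\label{thm-rightmost}
Let $n\geq26$, and let $\bm=(N^2,N,2,\dots,2,N^2)$ have $n$ entries. For all
sufficiently large even $N$, the operator $[c_1(X(\bm))]$ has no simple
rightmost eigenvalue.
\end{theorem}

\begin{proof}
Here $k=n-2\geq24>e^\pi$, so $\log^2k>\pi^2$. For large $N$, Proposition
\ref{prop-complex} gives a critical point with $\Re u(x)>T$. All $m_i$ are even,
and Corollary \ref{cor-criterion}(2) applies.
\end{proof}

\begin{corollary}
Let $X(\bm)$ be as in Theorem \ref{thm-O} or Theorem \ref{thm-rightmost}. The
flag variety $F(\bm)$ satisfies Conjecture $\mo$, while its smooth Fano Schubert
subvariety $X(\bm)$ does not. There is no basis of $H^\star(X(\bm))$ in which
$[c_1(X(\bm))]$ is an irreducible nonnegative matrix. In the case of Theorem
\ref{thm-rightmost}, this remains true after adding any real multiple of the
identity.
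\end{corollary}

\begin{proof}
The assertion about $F(\bm)$ is the main theorem of \cite{CL}. If the spectral
radius of an operator is a simple eigenvalue, then it is a simple rightmost
eigenvalue. So Conjecture $\mo$ fails in the situation of either theorem. By the
Perron--Frobenius theorem, the spectral radius of an irreducible nonnegative
matrix is a simple eigenvalue. This gives the second assertion. The last one
follows because having a simple rightmost eigenvalue is unaffected by adding a
real scalar.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds},
Ast\'erisque \textbf{218} (1993), 9--34.

\bibitem{CL} D. Cheong and C. Li, \emph{On the Conjecture $\mo$ of GGI for
$G/P$}, Adv. Math. \textbf{306} (2017), 704--721.

\bibitem{Cr} A. Craw, \emph{Quiver flag varieties and multigraded linear
series}, Duke Math. J. \textbf{156} (2011), 469--500.

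\bibitem{Ga} S. Galkin, \emph{The conifold point}, arXiv:1404.7388.

\bibitem{GGI} S. Galkin, V. Golyshev and H. Iritani, \emph{Gamma classes and
quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J.
\textbf{165} (2016), 2005--2077.

\bibitem{GHIKLS} S. Galkin, J. Hu, H. Iritani, H. Ke, C. Li and Z. Su,
\emph{Revisiting Gamma conjecture I: counterexamples and modifications},
arXiv:2405.16979.

\bibitem{Gi} A. Givental, \emph{A mirror theorem for toric complete
intersections}, in: Topological field theory, primitive forms and related
topics, Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem{HKLY} J. Hu, H. Ke, C. Li and T. Yang, \emph{Gamma conjecture I for del
Pezzo surfaces}, Adv. Math. \textbf{386} (2021), 107797.

\bibitem{LMS} C. Li, L. C. Mihalcea and R. M. Shifler, \emph{Conjecture $\mo$
holds for the odd symplectic Grassmannian}, Bull. Lond. Math. Soc. \textbf{51}
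(2019), 705--714.

\bibitem{OT} Y. Ostrover and I. Tyomkin, \emph{On the quantum homology algebra
of toric Fano manifolds}, Selecta Math. (N.S.) \textbf{15} (2009), 121--149.

\bibitem{Y} Z. Yang, \emph{Gamma conjecture I for blowing up $\P^n$ along
$\P^r$}, arXiv:2202.04234.

\end{thebibliography}

\end{document}
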